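\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Carleson measures and kernel testing]{Carleson measures and kernel testing on Siegel domains and bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Siegel domains on which Carleson measures for the Hardy space can be recognized by testing on Szeg\H{o} kernels. If the underlying cone is a half-line, the domain is equivalent to a ball and the test suffices, by theorems of Carleson and H\"ormander. On every other Siegel domain we construct a measure which passes the test and is not Carleson for any $H^p$, $0<p<\infty$. For tubes over symmetric cones this answers a question of B\'ekoll\'e and Sehba. We also treat the whole Wallach scale of an irreducible bounded symmetric domain of genus $\kappa$: kernel testing suffices for the space of parameter $\nu>0$ exactly when $\nu\ge\kappa-1$.
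\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^n$ be an open convex cone whose closure contains no line. Let $\Phi:\C^m\times\C^m\to\C^n$ be a Hermitian map, linear in the first variable, such that $\Phi(u):=\Phi(u,u)\in\overline\Omega\setminus\{0\}$ for $u\neq0$. The associated \emph{Siegel domain} is
\[ D=\{(z,u)\in\C^n\times\C^m:\ \im z-\Phi(u)\in\Omega\}. \]
We allow $m=0$, in which case $D$ is the tube over $\Omega$. Points of $\overline D$ will be written as
\[ [x,u,h]:=(x+i\Phi(u)+ih,u),\qquad x\in\R^n,\ u\in\C^m,\ h\in\overline\Omega . \]
For $0<p<\infty$, the Hardy space $H^p(D)$ consists of the holomorphic functions with
\[ \|f\|_p^p:=\sup_{h\in\Omega}\int_{\C^m}\int_{\R^n}|f[x,u,h]|^p\,dx\,du<\infty . \]
Every bounded homogeneous domain is biholomorphic to a Siegel domain, but we do not assume that $D$ is homogeneous.

A positive Borel measure $\mu$ on $D$ is \emph{Carleson} for $H^p(D)$ if $\int|f|^pd\mu\le C\|f\|_p^p$ for all $f\in H^p(D)$. Let $S_w=S(\cdot,w)$ be the Szeg\H{o} kernel, which reproduces $H^2(D)$, and let $g_w=S_w/\|S_w\|_2$. A Carleson measure for $H^2(D)$ must pass the \emph{kernel test}
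\begin{equation}\label{eq:test}
\sup_{w}\int|g_w|^2\,d\mu<\infty .
\end{equation}
Both notions make sense in any reproducing kernel Hilbert space, and the assertion that they coincide is known as the reproducing kernel thesis for Carleson measures.

If $n=1$, then $D$ is the unbounded model of the disc or of a ball. In this case \eqref{eq:test} characterizes the Carleson measures for every $p$, by the theorems of Carleson \cite{C62} and H\"ormander \cite{H}.

The simplest case with $n\geq 2$ is the tube over a quadrant, which is a model of the bidisc. There Carleson \cite{C74} showed, with a family of rectangles now called a quilt, that testing on single boxes does not control separately harmonic functions. The correct condition for those functions involves arbitrary open sets \cite{Ch}. Chalmoukis and Dayan \cite{CD} turned Carleson's example into one for holomorphic functions, by making it invariant under conjugation in one variable. Some such step is needed: Limani, Perfekt and Rydhe \cite{LPR} have recently announced quilts which violate the open set condition and nevertheless give Carleson measures for $H^2$. The symmetrization works because $L^2$ of the torus is the sum of four reflected copies of $H^2$, and it does not apply to curved cones or when $m>0$.

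Less is known for irreducible domains of higher rank. For tubes over symmetric cones, B\'ekoll\'e, Sehba and Tchoundja \cite{BST} proved that a kernel test characterizes the embedding $H^p\subseteq L^q(\mu)$ for certain exponents $q>p$. B\'ekoll\'e and Sehba \cite[Section 3]{BS} took up the question whether kernel testing is sufficient for $p=q=2$, and studied measures of the form $\varphi(y)\,dx\,dy$. Calzi and Peloso \cite{CP} treat Bergman spaces on homogeneous Siegel domains and point out the difficulty of the Hardy case. For tubes over general cones, the necessity of the test is recorded in \cite{LQ}. We show that the test is never sufficient outside the classical case.

\begin{thm}\label{thm:main}
Let $D$ be a Siegel domain with $n\ge2$. There is a probability measure on $D$ which satisfies \eqref{eq:test} and is not Carleson for $H^p(D)$ for any $0<p<\infty$.
\end{thm}

On tubes over irreducible symmetric cones, the measure also passes the tests with all the other powers of the kernel used in \cite{BS} (see Remark \ref{rem:powers}).

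For Bergman spaces, in contrast, kernel testing does suffice, and one may ask where the transition occurs. Let $\cD\subseteq\C^d$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r$, root multiplicity $a$ and genus $\kappa$. Its Bergman kernel is a multiple of $N(z,w)^{-\kappa}$, where the \emph{generic norm} $N$ is a polynomial in $z,\overline w$ with $N(z,0)=1$. The kernel $N^{-\nu}$ is positive definite exactly when $\nu$ lies in the \emph{Wallach set}
\[ \{0,\tfrac a2,\dots,(r-1)\tfrac a2\}\cup\big((r-1)\tfrac a2,\infty\big), \]
and it then defines a Hilbert space $\cH_\nu$ \cite{RV,FK}. This is the Hardy space of the Shilov boundary for $\nu=d/r$. For $\nu>\kappa-1$ it is a weighted Bergman space, and the kernel test is sufficient \cite{Z}.

\begin{thm}\label{thm:wallach}
Let $\nu>0$ belong to the Wallach set of $\cD$. The kernel test for $\cH_\nu$ characterizes the Carleson measures for $\cH_\nu$ if and only if $\nu\ge\kappa-1$.
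\end{thm}

Since $\kappa-1=d/r+(r-1)a/2$, the transition takes place at the Hardy space only in rank one. Theorem \ref{thm:main} gives the corresponding statement for all exponents, and also for reducible domains.

\begin{coro}\label{coro:ball}
Let $\cD$ be a bounded symmetric domain and let $0<p<\infty$. Every measure which passes the Szeg\H{o} kernel test is Carleson for $H^p(\cD)$ if and only if $\cD$ is a ball.
\end{coro}

We do not obtain a description of the Carleson measures in the cases where the test fails. For the spaces $\cH_\nu$ on the ball, such descriptions can be found in \cite{ARS,VW}.

Theorem \ref{thm:wallach} is proved in Section \ref{sec:wallach}, which is independent of the later sections. Section \ref{sec:szego} contains two estimates for Szeg\H{o} kernels. In Section \ref{sec:quilt} we use them to build measures which pass the test, and in Section \ref{sec:functions} we construct holomorphic functions which are large with respect to those measures. Theorem \ref{thm:main} and Corollary \ref{coro:ball} are proved in Section \ref{sec:proof}.

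\section{Proof of Theorem \ref{thm:wallach}}\label{sec:wallach}

We begin with the range $\nu<\kappa-1$. The counterexample will be carried by a ball inside $\cD$. Cantor measures are a familiar source of examples on the ball (see \cite{ARS}), and we include a proof of the version we need.

Let $\B^l$ be the unit ball of $\C^l$ and put $\mathsf d(z,w)=|1-\ip zw|^{1/2}$. This function satisfies the triangle inequality on the closed ball. On the sphere it is a metric, and its balls of radius $\rho\le1$ have measure comparable to $\rho^{2l}$ \cite[Section 5.1]{Ru}.

\begin{lem}\label{lem:cantor}
Let $0<\nu<l$. There are constants $c,C>0$ and finitely supported probability measures $\sigma_k$ on $\B^l$, $k\geq 1$, such that
\begin{gather}
\sigma_k\{z:\mathsf d(z,z')\le\rho\}\le C\rho^{2\nu},\qquad z'\in\B^l,\ \rho>0,\label{eq:growth}\\
\iint(1-\ip zw)^{-\nu}\,d\sigma_k(z)\,d\sigma_k(w)\ge ck.\label{eq:energy}
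\end{gather}
\end{lem}

\begin{proof}
Let $J$ be a large integer and let $\delta=J^{-1/(2\nu)}$. By a volume comparison, each ball of radius $\delta^j$ in the sphere contains $J$ points with mutual distances at least $L\delta^{j+1}$, where $L=c_l\delta^{\nu/l-1}$. As $J\to\infty$ we have $\delta\to0$ and $L\to\infty$, so we may assume that $\delta\le1/2$ and $L\ge12$.

Start from a one point set $X_0$, and obtain $X_{j+1}$ by replacing each point of $X_j$ with $J$ such points in the ball of radius $\delta^j$ around it. By induction, $X_j$ consists of $J^j$ points which are $L\delta^j$-separated. Let $\sigma_k$ be the uniform probability measure on $(1-\delta^{2k})X_k$. For each $j\le k$, its support splits into clusters of mass $J^{-j}=\delta^{2\nu j}$, one within distance $3\delta^j$ of each point of $X_j$.

The set in \eqref{eq:growth} misses the support if $\rho<\delta^k$. If $\rho\le\delta^j$, it meets at most one cluster of generation $j$. This proves \eqref{eq:growth} with $C=J$.

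For $1\le j\le k$ put $\varepsilon_j=\Lambda\delta^{2j}$ and
\[ L_j(z,w)=\varepsilon_j^{\,l+1-\nu}\big(1-(1-\varepsilon_j)\ip zw\big)^{-l-1}. \]
Here $\Lambda$ is a large constant depending only on $l$, and $J$ is chosen afterwards, with $\varepsilon_1<1$. If $z,w$ lie in the same cluster of generation $j$, then $|1-\ip zw|\le36\varepsilon_j/\Lambda$, and so $\re L_j\ge\varepsilon_j^{-\nu}/2$. If they lie in the clusters of $x\ne x'$, then
\[ |1-(1-\varepsilon_j)\ip zw|\ge\tfrac12\mathsf d(z,w)^2\ge\tfrac18\mathsf d(x,x')^2 . \]
Separation gives $\sum_{x'\ne x}\mathsf d(x,x')^{-2l-2}\le C_l(L\delta^j)^{-2l-2}$. Hence, for large $J$,
\[ \iint L_j\,d\sigma_k\,d\sigma_k\ge\varepsilon_j^{-\nu}J^{-j}\Big(\frac12-C_l'(\Lambda/L^2)^{l+1}\Big)\ge\frac{\Lambda^{-\nu}}4 . \]
The coefficient of $\ip zw^i$ in $\sum_jL_j$ is at most
\[ C(i+1)^l\sum_j\varepsilon_j^{\,l+1-\nu}e^{-i\varepsilon_j}\le C'(i+1)^{\nu-1}, \]
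which is comparable to its coefficient in $(1-\ip zw)^{-\nu}$. Since $\iint\ip zw^i\,d\sigma_k\,d\sigma_k\ge0$ for every $i$, summing over $j$ proves \eqref{eq:energy}.
\end{proof}

\begin{prop}\label{prop:below}
If $0<\nu<\kappa-1$ lies in the Wallach set, then some probability measure on $\cD$ passes the kernel test for $\cH_\nu$ and is not Carleson for $\cH_\nu$.
\end{prop}

\begin{proof}
Let $l=\kappa-1$. By a theorem of Mok \cite{M} (see also \cite{UWZ}), there is a holomorphic map $\iota:\B^l\to\cD$ which is isometric for the metrics with potentials $-\log(1-|z|^2)$ and $-\log N(z,z)$. In rank one it is the identity. We normalize it by $\iota(0)=0$, and polarization gives
\begin{equation}\label{eq:mok}
N(\iota z,\iota z')=1-\ip z{z'} .
\end{equation}
Let $\mu_k=\iota_*\sigma_k$ and $\mu=\sum_{j\ge1}2^{-j}\mu_{4^j}$.

The test has to be checked at every $w\in\cD$, not only on the image of $\iota$. Put $b(z)=N(w,w)^{1/2}/|N(\iota z,w)|$, so that the quantity to be bounded is $\int b^{2\nu}d\sigma_k$. Let $\psi$ be an automorphism of $\cD$ with $\psi(w)=0$. The transformation rule of the Bergman kernel and \eqref{eq:mok} give
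\[ b(z)\,b(z')\,\mathsf d(z,z')^2=|N(\psi\iota z,\psi\iota z')|\le C_0:=\sup_{\cD\times\cD}|N| . \]
The number $M=\sup b$ is finite, because $N(\cdot,w)$ has no zeros on $\overline\cD$. Choose $z'$ with $b(z')\ge M/2$. Then $b(z)\le\min\{M,\,2C_0M^{-1}\mathsf d(z,z')^{-2}\}$. Splitting the integral at $\mathsf d(z,z')=2^i/M$ and using \eqref{eq:growth}, we find
\[ \int b^{2\nu}d\sigma_k\le C\sum_{i\ge0}(4^{-i}M)^{2\nu}(2^i/M)^{2\nu}\le C' . \]
Thus $\mu$ passes the test.

Now let $k=4^j$ and $f=\int N(\cdot,w)^{-\nu}d\mu_k(w)\in\cH_\nu$. By \eqref{eq:energy} and \eqref{eq:mok}, we have $\|f\|^2=\int f\,d\mu_k\ge ck$. Therefore
\[ \int|f|^2d\mu\ge2^{-j}\|f\|^4\ge c\,2^j\|f\|^2, \]
and $\mu$ is not Carleson.
\end{proof}

As the case $\nu>\kappa-1$ is contained in \cite{Z}, only the endpoint remains. We treat it in the Siegel realization $D$ of $\cD$, and recall the following standard facts \cite{KW,RV,FK,FKb}. The cone $\Omega$ is that of a Euclidean Jordan algebra, with unit $e$ and determinant $\Delta$. Put $o=(ie,0)$ and
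\[ \Delta(\zeta,w)=\Delta\Big(\frac{z-\overline{z'}}{2i}-\Phi(u,u')\Big),\qquad\zeta=(z,u),\ w=(z',u') . \]
For fixed $w\in D$, this function is bounded away from zero on $\overline D$.

\begin{itemize}
\item[(i)] The Cayley transform $\cC:D\to\cD$ satisfies
\[ N(\cC\zeta,\cC w)=\frac{\Delta(\zeta,w)}{\Delta(\zeta,o)\Delta(o,w)}. \]
So we may replace $\cH_\nu$ by the space on $D$ with kernel $\Delta(\zeta,w)^{-\nu}$.
\item[(ii)] For $\nu>\kappa-1$, the squared norm of that space is $c_\nu\int_D|f|^2\Delta(\zeta,\zeta)^{\nu-\kappa}dV$. The constant $c_\nu$ is a fixed multiple of the quotient $\Gamma_\Omega(\nu)/\Gamma_\Omega(\nu-d/r)$ of Gindikin gamma functions, which has a simple zero at $\nu=\kappa-1$. The measure $\Delta(\zeta,\zeta)^{-\kappa}dV$ is invariant under automorphisms.
\item[(iii)] The solvable Iwasawa group $G$ acts simply transitively on $D$ by affine maps, and $\Delta(s\zeta,sw)=\varrho(s)\Delta(\zeta,w)$ for a positive character $\varrho$ of $G$.
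\item[(iv)] There is a primitive idempotent $\bc$, which we identify with $(\bc,0)$, such that $G=G'\rtimes\{a_\tau\}_{\tau>0}$. Here $G'$ consists of the elements whose linear part fixes $\bc$, and it contains the translations along $\R\bc$. The linear maps $a_\tau$ satisfy $a_\tau o=o'+i\tau\bc$, where $o'=o-i\bc$, and $\varrho(a_\tau)=\tau$. They act diagonally on the Lie algebra of $G'$, with eigenvalues among $1,\tau^{1/2},\tau$.
\end{itemize}

We shall use (iv) to run the one parameter covering argument of \cite{H} on $G'$. The fact that $\cH_{\kappa-1}$ is a Hardy type space on a boundary orbit goes back to \cite{RV}. We derive the one inequality that we need from (ii).

\begin{prop}\label{prop:endpoint}
Every measure which passes the kernel test for $\cH_{\kappa-1}$ is Carleson for $\cH_{\kappa-1}$.
\end{prop}

\begin{proof}
Let $l=\kappa-1$. Write the points of $D$ as
\[ \{s,\tau\}:=sa_\tau o=so'+i\tau\bc,\qquad s\in G',\ \tau>0. \]
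At such a point $\Delta(\zeta,\zeta)=\varrho(s)\tau$. Lebesgue measure is unchanged by shifts of $\tau$, so the invariant measure equals $\tau^{-\kappa}ds\,d\tau$, where $ds$ is a left Haar measure on $G'$. Fix a compact symmetric neighbourhood $Q$ of the identity in $G'$, and let $Q_\tau=a_\tau Qa_\tau^{-1}$. Invariance under $a_\tau$ gives $|Q_\tau|=\tau^{l}|Q|$.

It is enough to prove the embedding for finite sums $f=\sum_jb_j\Delta(\cdot,w_j)^{-l}$. Let $f_\nu$ be the same sum with exponent $-\nu$. For $\nu>l$,
\[ \sum_{i,j}\overline{b_i}b_j\Delta(w_i,w_j)^{-\nu}=c_\nu\int_{G'}\varrho(s)^\nu\int_0^\infty|f_\nu\{s,\tau\}|^2\tau^{\nu-l-1}\,d\tau\,ds . \]
As $\nu\downarrow l$, the probability measures $(\nu-l)\tau^{\nu-l-1}d\tau$ on $[0,1]$ converge weakly to the point mass at $0$. By (ii) and Fatou's lemma,
\[ \int_{G'}|f(so')|^2\varrho(s)^l\,ds\le C\|f\|^2 . \]
Set $f^*(s)=\varrho(s)^{l/2}\sup_\tau|f\{s,\tau\}|$. The translations along $\R\bc$ form a closed central subgroup of $G'$ on which $\varrho=1$. Moreover, $\lambda\mapsto f(so'+\lambda\bc)$ is bounded and holomorphic in the upper half-plane. Applying the classical maximal theorem on each coset, we obtain
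\begin{equation}\label{eq:vertical}
\|f^*\|_{L^2(G')}\le C\|f\| .
\end{equation}
Next apply the sub-mean value inequality to $f\circ(sa_\tau)$, on the neighbourhood of $o$ given by $Q\times[1/2,2]$. Since $\varrho$ is invariant under conjugation, this yields
\begin{equation}\label{eq:submean}
\varrho(s)^{l/2}|f\{s,\tau\}|\le C\,\mathcal Af^*\{s,\tau\},\qquad\mathcal A\phi\{s,\tau\}:=\frac1{|Q_\tau|}\int_{sQ_\tau}|\phi| .
\end{equation}

Let $\mu$ pass the test, and put $d\widetilde\mu=\varrho(s)^{-l}d\mu$. By (iv), the set $Q^*=\bigcup_{t\le2}QQ_t$ is relatively compact in $G'$. Hence $U=\{\{q,t\}:q\in Q^*,\ 0<t\le2\}$ is a bounded subset of $D$, and $\Delta(\cdot,o)$ is bounded on it. For $w=\{s,\tau\}$ it follows that $|\Delta(\cdot,w)|\le C\varrho(s)\tau$ on $sa_\tau U$. The test at $w$ then gives $\mu(sa_\tau U)\le C(\varrho(s)\tau)^l$, and so
\begin{equation}\label{eq:tent}
\widetilde\mu(sa_\tau U)\le C|sQ_\tau| .
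\end{equation}
Note also that $\{s',\tau'\}\in sa_\tau U$ whenever $s'Q_{\tau'}$ meets $sQ_\tau$ and $\tau'\le2\tau$.

Let $\phi\in L^1(G')$ and $\lambda>0$. The parameter $\tau$ is bounded on $\{\mathcal A\phi>\lambda\}$. By Vitali's selection procedure there are points $\{s_i,\tau_i\}$ of this set such that the sets $s_iQ_{\tau_i}$ are disjoint and the sets $s_ia_{\tau_i}U$ cover it. By \eqref{eq:tent},
\[ \widetilde\mu\{\mathcal A\phi>\lambda\}\le C\sum_i|s_iQ_{\tau_i}|\le C\|\phi\|_1/\lambda . \]
Since $\mathcal A$ is bounded on $L^\infty$, Marcinkiewicz's theorem shows that it maps $L^2(G')$ to $L^2(\widetilde\mu)$. Together with \eqref{eq:vertical} and \eqref{eq:submean}, this gives $\int|f|^2d\mu\le C\|f\|^2$.
\end{proof}

This completes the proof of Theorem \ref{thm:wallach}.

\section{Szeg\H{o} kernels on Siegel domains}\label{sec:szego}

From now on $D$ is an arbitrary Siegel domain, and $\ip\cdot\cdot$ is the bilinear pairing on $\C^n$. Let $\Omega^*$ be the open dual cone. For $\lambda\in\R^n$ put $\Phi_\lambda=\ip\lambda\Phi$. This Hermitian form is positive semidefinite when $\lambda\in\overline{\Omega^*}$. For $w=[x',v,y]$, the Szeg\H{o} kernel is given by \cite{G,KS}
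\begin{equation}\label{eq:szego}
S_w[x,u,h]=c\int_{\Omega^*}e^{i\ip\lambda{x-x'+2\im\Phi(u,v)}}\,e^{-\ip\lambda{h+y+\Phi(u-v)}}\det\Phi_\lambda\,d\lambda ,
\end{equation}
where $\det\Phi_\lambda=1$ if $m=0$. In particular,
\[ \|S_w\|_2^2=\mathsf s(y):=c\int_{\Omega^*}e^{-2\ip\lambda y}\det\Phi_\lambda\,d\lambda . \]
For a general cone there is no closed formula for the kernel. The following two estimates will take its place.

\begin{lem}\label{lem:szego}
Let $w=[x',v,y]\in D$, $h\in\Omega$ and $\xi\in\overline{\Omega^*}\setminus\{0\}$. Then
\begin{gather}
\iint|g_w[x,u,h]|^2\,dx\,du\le\frac{\ip\xi y}{\ip\xi{y+h}},\label{eq:mass}\\
\int_{\C^m}\Big|\int_{\R^n}|g_w[x,u,h]|^2e^{\pm i\ip\xi x}\,dx\Big|\,du\le\Big(\frac{n+m}{2\ip\xi y}\Big)^{1/2}.\label{eq:osc}
\end{gather}
\end{lem}

\begin{proof}
Let $M(\lambda,u)$ be the modulus of the unitary Fourier transform of $x\mapsto g_w[x,u,h]$. It vanishes for $\lambda\notin\Omega^*$. By \eqref{eq:szego} and a Gaussian integration,
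\begin{equation}\label{eq:spectrum}
\int_{\C^m}M(\lambda,u)^2\,du=\frac c{\mathsf s(y)}e^{-2\ip\lambda{y+h}}\det\Phi_\lambda,\qquad\lambda\in\Omega^* .
\end{equation}
Hence the left side of \eqref{eq:mass} equals $\mathsf s(y+h)/\mathsf s(y)$.

A line parallel to $\xi$ which meets $\Omega^*$ does so in a half-line $\{\lambda_0+\tau\xi:\tau>0\}$, with $\lambda_0\in\overline{\Omega^*}$. On it, $P(\tau)=\det\Phi_{\lambda_0+\tau\xi}$ is nondecreasing. A change of variables therefore gives
\[ \int_0^\infty P(\tau)e^{-2\tau\ip\xi{y+h}}d\tau\le\frac{\ip\xi y}{\ip\xi{y+h}}\int_0^\infty P(\tau)e^{-2\tau\ip\xi y}d\tau . \]
Since $\ip{\lambda_0}h\ge0$, integrating over all such lines proves \eqref{eq:mass}.

By Plancherel's theorem, the left side of \eqref{eq:osc} is at most $\iint M(\lambda,u)M(\lambda+\xi,u)\,d\lambda\,du$. By the Cauchy--Schwarz inequality and \eqref{eq:spectrum}, the square of this quantity is at most
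\[ \frac c{\mathsf s(y)}\int_{\xi+\Omega^*}e^{-2\ip\lambda y}\det\Phi_\lambda\,d\lambda\le\frac c{\mathsf s(y)}\int_{\Omega^*}\frac{\ip\lambda y}{\ip\xi y}e^{-2\ip\lambda y}\det\Phi_\lambda\,d\lambda=\frac{n+m}{2\ip\xi y}. \]
The last equality is Euler's identity for $\mathsf s$, which is homogeneous of degree $-n-m$.
\end{proof}

\section{Quilts on an arbitrary cone}\label{sec:quilt}

In this section we construct measures which pass the kernel test with a uniform constant. Their combinatorics is that of Carleson's quilt \cite{C74}. We encode it by two depth-first orders on a binary tree, with weights that are products of trigonometric polynomials of mean $1/2$. The same encoding appears for the bidisc in \cite[Section 2.3]{LPR}, where it produces measures that \emph{are} Carleson for $H^2$.

Assume that $n\ge2$. A two dimensional subspace which meets $\Omega$ cuts it in a sector, whose edges are spanned by vectors $e_1,e_2\in\partial\Omega$. A supporting functional of $\Omega$ at $e_2$ vanishes at $e_2$ and is positive at $e_1+e_2\in\Omega$, and likewise with the indices exchanged. So there are $\xi^1,\xi^2\in\overline{\Omega^*}$ with $\ip{\xi^i}{e_j}=\delta_{ij}$. Complete them to a basis with elements of $\Omega^*$, and use this basis as coordinates. We may thus assume that
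\[ \Omega\subseteq(0,\infty)^n,\qquad e_1=(1,0,*,\dots,*),\qquad e_2=(0,1,*,\dots,*) . \]
In particular, vectors with nonnegative entries belong to $\overline{\Omega^*}$.

Fix $k\ge1$. Let $T$ be the set of nonempty binary words $t$ of length $|t|\le k$, and call the words of length $k$ \emph{leaves}. We write $s\preceq t$ if $s$ is a prefix of $t$, and $s\prec t$ if it is a proper prefix. Products indexed by words are taken over $T$. Let $\alpha(t)$ and $\beta(t)$ be the positions of $t$ in the dictionary orders on $T$ with $0<1$ and with $1<0$, respectively. Then $s\preceq t$ if and only if $\alpha(s)\le\alpha(t)$ and $\beta(s)\le\beta(t)$.

Let $R$ be a large integer, which will be chosen last. To each $t\in T$ we attach a frequency, and to each leaf $\ell$ a height:
\[ \xi_t=(R^{2\alpha(t)},R^{2\beta(t)},0,\dots,0),\qquad y_\ell=R^{-2\alpha(\ell)-1}e_1+R^{-2\beta(\ell)-1}e_2\in\Omega . \]
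They satisfy
\begin{gather}
\ip{\xi_t}{y_\ell}\le2/R\ \text{ if }t\preceq\ell,\qquad\ip{\xi_t}{y_\ell}\ge R\ \text{ otherwise},\label{eq:incidence}\\
\xi_s\le R^{-2}\xi_t\ \text{ entrywise, if }s\prec t.\label{eq:lacunary}
\end{gather}
Let $\E$ denote the average over $x\in[0,2\pi]^n$. There is no nontrivial relation $\sum_tj_t\xi_t=0$ with integers $|j_t|\le R$. Therefore, when $\E$ is applied to a trigonometric polynomial of degree at most $R$ in each of the angles $\ip{\xi_t}x$, these angles may be treated as independent and uniformly distributed. We refer to this as \emph{independence}.

If $m>0$, the function $e^{i\ip{\xi_t}z}$ decays in $u$, and we have to replace it by a sum of translates. These sums play the role that the Ryll--Wojtaszczyk polynomials \cite{RW} play on the ball. For $\lambda\in\R^n$ and $\gamma\in\C^m$, consider the entire function
\[ P_{\lambda,\gamma}(z,u)=\exp\big(i\ip\lambda z+2\Phi_\lambda(u,\gamma)-\Phi_\lambda(\gamma)\big). \]
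It satisfies
\begin{equation}\label{eq:packet}
P_{\lambda,\gamma}[x,u,h]=\exp\big(i\ip\lambda{x+2\im\Phi(u,\gamma)}-\ip\lambda h-\Phi_\lambda(u-\gamma)\big).
\end{equation}
Put $|u|_t=\Phi_{\xi_t}(u)^{1/2}$. Let $\Gamma_t$ be the set of Gaussian integer combinations of a maximal $\Phi_{\xi_t}$-orthonormal system, with $\Gamma_t=\{0\}$ if the form vanishes. For every $u$,
\begin{equation}\label{eq:lattice}
\min_{\gamma\in\Gamma_t}|u-\gamma|_t^2\le m,\qquad\sum_{\gamma\in\Gamma_t}e^{-|u-\gamma|_t^2/4}\le C_m .
\end{equation}
Given unimodular numbers $\omega_{t,\gamma}$, define
\[ E_t(x,u)=\sum_{\gamma\in\Gamma_t}\omega_{t,\gamma}P_{\xi_t,\gamma}[x,u,0]=e^{i\ip{\xi_t}x}\theta_t(u). \]
Let $B$ be a fixed cube of volume one in $\C^m$. If $m=0$, it is a point of mass one.

\begin{lem}\label{lem:theta}
There are a constant $A\geq 1$, depending only on $m$, and a choice of the $\omega_{t,\gamma}$ such that $|\theta_t|\le A$ and
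\[ |\{u\in B:|\theta_t(u)|<\delta\}|\le A\sqrt\delta,\qquad t\in T,\ \delta>0 . \]
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:lattice}. Choose the $\omega_{t,\gamma}$ independently and uniformly on the circle. For fixed $u$, one term of $\theta_t(u)$ has modulus at least $e^{-m}$. Conditioning on the other terms, we see that $|\theta_t(u)|<\delta$ with probability at most $e^m\delta$. Hence $\int_B|\theta_t|^{-1/2}du$ has expectation at most $2e^{m/2}$. Fix a choice for which the integral is no larger than this, and apply Chebyshev's inequality.
\end{proof}

Let $\delta_k=(4A|T|)^{-2}$ and let $B'=\{u\in B:|\theta_t(u)|\ge\delta_k\text{ for all }t\in T\}$. By the lemma, both $B'$ and $\{u\in B:|\theta_t|\ge(4A)^{-2}\}$ have measure at least $3/4$. Thus
\begin{equation}\label{eq:goodset}
\int_{B'}|\theta_t|\,du\ge c_0:=\tfrac12(4A)^{-2},\qquad t\in T .
\end{equation}

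Next choose a real polynomial $\varphi$, increasing from $0$ to $1$ on $[-A,A]$ and with $\varphi(\tau)+\varphi(-\tau)=1$, such that for $\delta_k\le\rho\le A$
\begin{equation}\label{eq:phi}
\int_0^{2\pi}\varphi(\rho\cos\vartheta)^2\,\frac{d\vartheta}{2\pi}\ge\frac12\Big(1-\frac1{2k}\Big),\qquad\int_0^{2\pi}\varphi(\rho\cos\vartheta)\cos\vartheta\,\frac{d\vartheta}{2\pi}\ge\frac14 .
\end{equation}
A normalized primitive of a high power of $A^2-\tau^2$ will do. Indeed, these primitives converge to the indicator of $(0,\infty)$, uniformly away from $0$, so the two integrals tend to $1/2$ and $1/\pi$, uniformly in $\rho$. The polynomial $\varphi$ does not depend on $R$. We let $K=(2\deg\varphi+1)^k$ and require from now on that
\begin{equation}\label{eq:R}
R\ge(2^kK)^6 .
\end{equation}
In particular $R\ge2k\deg\varphi$, which justifies every use of independence below.

Define
\[ \chi_t=\varphi(\re E_t),\qquad W_\ell=\prod_{t\preceq\ell}\chi_t . \]
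Then $0\le\chi_t\le1$, and $\E\chi_t=1/2$ for every $u$. Finally, define the measure $\mu_k$ on $D$ by
\[ \int f\,d\mu_k=\sum_{\ell\text{ leaf}}\int_B\E\big(f[x,u,y_\ell]\,W_\ell(x,u)\big)\,du . \]
By independence $\E W_\ell=2^{-k}$, so $\mu_k$ is a probability measure. Its support lies in a compact subset of $\overline D$ which does not depend on $k$ or $R$.

\begin{prop}\label{prop:test}
There is a constant $C=C(n,m)$ such that $\int|g_w|^2d\mu_k\le C$ for all $w\in D$ and all $k$.
\end{prop}

\begin{proof}
Let $w=[x',v,y]$. The integral is at most $\sum_\ell I_\ell$, where
\[ I_\ell=\int_{\C^m}\int_{\R^n}|g_w[x,u,y_\ell]|^2\,W_\ell(x,u)\,dx\,du . \]
Call $t\in T$ \emph{slow} if $\ip{\xi_t}y\le\sqrt R$. Let $t_0$ be a slow word of maximal length, or the empty word if no word is slow. Put $j=|t_0|$.

If $t_0$ is not a prefix of $\ell$, then \eqref{eq:mass} with $\xi=\xi_{t_0}$, together with \eqref{eq:incidence}, gives $I_\ell\le R^{-1/2}$.

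For each of the remaining $2^{k-j}$ leaves, we bound $W_\ell$ by $\prod_{t_0\prec t\preceq\ell}\chi_t$. For fixed $u$, this is a trigonometric polynomial in $x$ with constant term $2^{j-k}$. Its other frequencies belong to a set of at most $K$ vectors which does not depend on $u$, and its coefficients have modulus at most one. By \eqref{eq:lacunary}, each of these frequencies has the form $\pm\xi$, where $\xi\ge\xi_t/2$ entrywise for some $t$ with $|t|>j$. Such a word $t$ is not slow, so $\ip\xi y\ge\sqrt R/2$. By \eqref{eq:osc}, we get $I_\ell\le2^{j-k}+CKR^{-1/4}$.

Summing over the leaves gives
\[ \sum_\ell I_\ell\le1+2^kR^{-1/2}+C\,2^kKR^{-1/4}, \]
which is bounded by \eqref{eq:R}.
\end{proof}

\begin{rem}\label{rem:powers}
Let $D$ be the tube over an irreducible symmetric cone of rank $r\ge2$. The test functions in \cite{BS} are the powers $\Delta((z-\overline w)/i)^{-b}$ which belong to $H^2(D)$, that is, those with $b>n/r-1/2$. The modulus of their Fourier transform is a multiple of $\Delta(\lambda)^{b-n/r}e^{-\ip\lambda y}$ on $\Omega^*$, and their squared norm is a multiple of $\mathsf s(y)^\epsilon$, where $\epsilon=2br/n-1>1-r/n\ge1/3$ \cite{FKb}. After normalization they therefore satisfy \eqref{eq:mass} with the right side raised to the power $\epsilon$. They also satisfy \eqref{eq:osc} with $n\epsilon$ in place of $n+m$, by the same proof. In view of \eqref{eq:R}, Proposition \ref{prop:test} holds for each of these families, with a constant depending on $b$.
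\end{rem}

\section{Holomorphic functions adapted to a quilt}\label{sec:functions}

We keep the notation of Section \ref{sec:quilt}. Our test function will be modelled on
\[ H=\sum_{t\in T}H_t,\qquad H_t=E_t\prod_{s\prec t}\chi_s . \]
One can think of a branching process in which the word $t$ survives when $\re E_t>0$. The process is critical, so it reaches generation $k$ with probability about $1/k$. The measure $\mu_k$ sees only surviving branches, and along such a branch the $k$ terms $H_t$ all have positive real part. The next lemma makes this precise.

\begin{lem}\label{lem:moments}
For $2\le p\le k$ and every $u$,
\begin{equation}\label{eq:upper}
\E|H|^p\le C\,k^{p-1},
\end{equation}
where $C$ depends only on $p$ and $m$. On the other hand,
\begin{equation}\label{eq:lower}
\sum_{\ell}\sum_{t\preceq\ell}\int_B\E\,(W_\ell\re H_t)\,du\ge c_0k/4 .
\end{equation}
\end{lem}

\begin{proof}
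By H\"older's inequality, it suffices to prove \eqref{eq:upper} for $p=2q$ with $q\le k$ a positive integer. We may then use independence. Listed in the order $\alpha$, the $H_t$ are martingale differences. Put $Z_0=1$ and $Z_j=\sum_{|t|=j}\prod_{s\preceq t}\chi_s$. Since $\sum_t|H_t|^2\le2A^2\sum_{j<k}Z_j$, Burkholder's square function inequality \cite{Bu} gives
\[ \E|H|^{2q}\le C\,\E\Big(\sum_{j<k}Z_j\Big)^q\le C\,k^q\max_{j<k}\E Z_j^q . \]
Let $V(t_1,\dots,t_i)$ be the set of all nonempty prefixes of $t_1,\dots,t_i$. As $0\le\chi_s\le1$,
\[ \E Z_j^q\le\sum_{|t_1|=\dots=|t_q|=j}2^{-|V(t_1,\dots,t_q)|}. \]
Fix $t_1,\dots,t_i$, and group the words $t_{i+1}$ according to their longest prefix in $V(t_1,\dots,t_i)$, taken to be empty if there is none. There are at most $1+ij$ groups. If that prefix has length $j'$, then the group has at most $2^{j-j'}$ members, and each of them adds $j-j'$ elements to $V$. Summing over $t_q,\dots,t_1$ in turn, we obtain
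\[ \E Z_j^q\le\prod_{i=0}^{q-1}(1+ij)\le q!\,k^{q-1}. \]
This proves \eqref{eq:upper}.

For $t\preceq\ell$, independence gives
\[ \E(W_\ell\re H_t)=2^{|t|-k}\,\E(\chi_t\re E_t)\prod_{s\prec t}\E\chi_s^2 . \]
This is nonnegative for all $u$, because $\varphi$ is increasing. For $u\in B'$ it is at least $2^{-k}|\theta_t(u)|/4$, by \eqref{eq:phi} and the inequality $(1-\frac1{2k})^k\ge\frac12$. There are $k2^k$ pairs $(t,\ell)$, so \eqref{eq:lower} follows from \eqref{eq:goodset}.
\end{proof}

In a tube domain, $H$ is already the boundary value of a holomorphic function. In general this is only approximately true.

\begin{prop}\label{prop:holo}
If $R$ is large enough in terms of $k$, there is a function $F$, holomorphic in $D$ and bounded and continuous on $\overline D$, such that for all $x,u$ and all leaves $\ell$
\[ |F[x,u,0]-H(x,u)|\le1,\qquad\Big|F[x,u,y_\ell]-\sum_{t\preceq\ell}H_t(x,u)\Big|\le1 . \]
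\end{prop}

\begin{proof}
In this proof $o(1)$ denotes a quantity which tends to zero, uniformly in $x$ and $u$, as $R\to\infty$ with $k$ fixed. Fix $t\in T$ and expand
\[ b(x,u):=\prod_{s\prec t}\chi_s(x,u)=\sum_\eta b_\eta(u)e^{i\ip\eta x}. \]
There are at most $K$ frequencies $\eta$, and $|b_\eta|\le1$. By \eqref{eq:lacunary} and \eqref{eq:R},
\begin{equation}\label{eq:eta}
|\ip\eta y|\le R^{-1}\ip{\xi_t}y,\qquad y\in\overline\Omega .
\end{equation}
In particular $|\Phi_\eta(u)|\le R^{-1}|u|_t^2$. Define
\[ F_t=\sum_{\gamma\in\Gamma_t}\omega_{t,\gamma}\sum_\eta b_\eta(\gamma)\,P_{\xi_t+\eta,\gamma}. \]
By \eqref{eq:packet}, each term has modulus at most $e^{-|u-\gamma|_t^2/2}$ on $\overline D$. So the series converges locally uniformly there, and the sum of the moduli is at most $C_mK$. Passing from height $0$ to height $y_\ell$ multiplies a term by $e^{-\ip{\xi_t+\eta}{y_\ell}}$. Hence, by \eqref{eq:incidence} and \eqref{eq:eta},
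\begin{equation}\label{eq:heights}
F_t[x,u,y_\ell]=\begin{cases}F_t[x,u,0]+o(1)&\text{if }t\preceq\ell,\\ o(1)&\text{otherwise.}\end{cases}
\end{equation}

It remains to compute $F_t$ at height $0$. With $x_\gamma=x+2\im\Phi(u,\gamma)$, formula \eqref{eq:packet} gives
\[ P_{\xi_t+\eta,\gamma}[x,u,0]=P_{\xi_t,\gamma}[x,u,0]\,e^{i\ip\eta{x_\gamma}}e^{-\Phi_\eta(u-\gamma)}. \]
By \eqref{eq:eta} and \eqref{eq:lattice}, replacing the last factor by $1$ changes $F_t$ by $O(K/R)$. Thus
\begin{equation}\label{eq:frozen}
F_t[x,u,0]=\sum_{\gamma\in\Gamma_t}\omega_{t,\gamma}P_{\xi_t,\gamma}[x,u,0]\,b(x_\gamma,\gamma)+o(1).
\end{equation}
Let $v=\gamma-u$. The difference $[x_\gamma,\gamma,0]-[x,u,0]$ equals $(i\Phi(v)+2i\Phi(v,u),v)$. So for $s\prec t$ and $\gamma'\in\Gamma_s$,
\[ P_{\xi_s,\gamma'}[x_\gamma,\gamma,0]=P_{\xi_s,\gamma'}[x,u,0]\exp\big(-\Phi_{\xi_s}(v)-2\Phi_{\xi_s}(v,u-\gamma')\big). \]
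If $|v|_s\le1$ and $\rho=|u-\gamma'|_s$, the two values of $P_{\xi_s,\gamma'}$ therefore differ by at most $|v|_s(1+2\rho)e^{1+2\rho-\rho^2}$. We sum over $\gamma'$ using \eqref{eq:lattice}. When $|v|_s>1$ we use the bound $|E_s|\le A$ instead. In both cases
\[ |E_s(x_\gamma,\gamma)-E_s(x,u)|\le C|v|_s\le CR^{-1}|u-\gamma|_t, \]
where the last step is \eqref{eq:lacunary}. Since $\varphi$ is Lipschitz on $[-A,A]$, it follows that
\[ |b(x_\gamma,\gamma)-b(x,u)|\le C_kR^{-1}|u-\gamma|_t . \]
Inserting this in \eqref{eq:frozen} gives $F_t[x,u,0]=H_t(x,u)+o(1)$. In view of \eqref{eq:heights}, the function $F=\sum_{t\in T}F_t$ has the required properties for large $R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For each $k$, fix $R$ so large that \eqref{eq:R} and Proposition \ref{prop:holo} hold. Let $\mu_k$ and $F_k$ be the resulting measure and function, and set
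\[ \mu=\sum_{j\ge1}2^{-j}\mu_{4^j}. \]
This is a probability measure, and it satisfies \eqref{eq:test} by Proposition \ref{prop:test}.

If $\mu$ is Carleson for $H^p(D)$, then applying the embedding to powers of a function shows that it is Carleson for $H^{jp}(D)$ for every positive integer $j$. So it suffices to rule out $p\ge2$. Fix such a $p$ and let
\[ \Psi(z,u)=\prod_{j=1}^n(1-iz_j)^{-L}, \]
where $L$ is a large integer. Since $\Omega\subseteq(0,\infty)^n$, the function $\Psi$ is holomorphic near $\overline D$ and bounded on it. It is bounded away from zero on the support of $\mu$. As $|\Phi(u)|\ge c|u|^2$, we can choose $L$ so that
\[ |\Psi[x,u,0]|^p\le C(1+|x|)^{-n-1}(1+|u|)^{-2m-1}. \]

Put $f_k=F_k\Psi$, with $k\ge p$. For $h\in\Omega$, the function $\lambda\mapsto f_k(x+i\Phi(u)+\lambda h,u)$ is bounded and holomorphic in the upper half-plane, and continuous up to the real line. Apply the Poisson formula at $\lambda=i$ and Jensen's inequality, and integrate in $x$ and $u$. This bounds $\|f_k\|_p^p$ by the integral of $|f_k|^p$ at height $0$. Since $H$ is periodic in $x$, Proposition \ref{prop:holo} and \eqref{eq:upper} give
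\begin{equation}\label{eq:final1}
\|f_k\|_p^p\le\iint|f_k[x,u,0]|^p\,dx\,du\le C\sup_u\E(1+|H|)^p\le Ck^{p-1}.
\end{equation}
On the other hand, Proposition \ref{prop:holo} and \eqref{eq:lower} give $\int\re F_k\,d\mu_k\ge c_0k/4-1$. Hence, for $k=4^j$ large,
\begin{equation}\label{eq:final2}
\int|f_k|^p\,d\mu\ge c\,2^{-j}\Big(\int\re F_k\,d\mu_k\Big)^p\ge c'k^{p-1/2}.
\end{equation}
The constants in \eqref{eq:final1} and \eqref{eq:final2} do not depend on $k$. Therefore $\mu$ is not Carleson for $H^p(D)$, and Theorem \ref{thm:main} is proved.

\begin{proof}[Proof of Corollary \ref{coro:ball}]
For the ball, the test is sufficient by \cite{C62,H}. Any other bounded symmetric domain $\cD$ has rank at least two, so it is the Cayley image $\cC(D)$ of a Siegel domain with $n\ge2$. Let $o=\cC^{-1}(0)$. We use the following facts from \cite{KW,K}. The map $\cC$ extends biholomorphically across the points $[x,u,0]$, and it carries $|g_o[x,u,0]|^2dx\,du$ to the normalized invariant measure of the Shilov boundary of $\cD$. The normalized Szeg\H{o} kernels are related by $|g_w|=|g_o|\,|g^{\cD}_{\cC w}\circ\cC|$. Finally, $g_o$ is bounded, continuous and zero free on $\overline D$.

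It follows that $\mu'=\cC_*(|g_o|^2\mu)$ passes the kernel test on $\cD$. By \eqref{eq:final1} and \eqref{eq:final2}, the bounded holomorphic functions $f_k\circ\cC^{-1}$ satisfy
\[ \|f_k\circ\cC^{-1}\|_{H^p(\cD)}^p\le Ck^{p-1},\qquad\int|f_k\circ\cC^{-1}|^p\,d\mu'\ge ck^{p-1/2}, \]
for $p\ge2$ and large $k=4^j$. So $\mu'$ is not Carleson for $H^p(\cD)$ when $p\geq 2$. Taking powers, as before, excludes $p<2$ as well.
\end{proof}

\end{document}
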